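# Sharp degree bounds for generators of the Yoneda algebra of a monomial algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a monomial algebra on a finite quiver, with $r$ relations and with $V$ vertices in its CPS graph. We prove that if the Yoneda algebra of $A$ is finitely generated, then it is generated in degrees $O(\min\{V^2,r^4\})$. The order $V^2$ is optimal, and the exponent of $r$ cannot be lowered below $3$. We also give a criterion for finite generation that can be checked in polynomial time. It replaces a criterion of Conner, Kirkman, Kuzmanovich and Moore, to which we give a counterexample.

## 1. Introduction

Let $\Bbbk$ be a field and $Q$ a finite quiver. Let $I\subset\Bbbk Q$ be generated by $r\ge1$ paths of length at least two, called *relations*, none of which is a factor (subpath) of another. Put
$$A=\Bbbk Q/I,\qquad E=\operatorname{Ext}^*_A(\Bbbk Q_0,\Bbbk Q_0).$$
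The algebra $A$ may be infinite-dimensional. Let $\operatorname{gen}(A)$ be the supremum of the cohomological degrees occurring in $E^+/(E^+)^2$. It is finite exactly when $E$ is finitely generated.

Let $\Gamma$ be the CPS graph of $A$, recalled in §2, with its isolated vertices removed. Write $V$ and $\mathcal E$ for its numbers of vertices and edges. Thus $V/2\le\mathcal E\le V^2$.

### Previous results

Green and Zacharia [GZ] described the product of $E$ and gave a potentially infinite test for finite generation. Davis [D] and Cone [C] gave finite tests when $Q$ is a cycle or an in-spoked cycle.

The strongest general statements I know are those of Conner, Kirkman, Kuzmanovich and Moore [CKKM], for quivers with one vertex. Their Theorem 3.6 states a criterion in terms of infinite walks in $\Gamma$. Their Theorems 1.3 and 4.3 reduce it to walks whose length, in the worst case, is about $2\mathcal E^2+\mathcal E+1$. They remark that they could not obtain an efficient bound.

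We show in §3 that their criterion is false as stated. The proposition responsible is also used to prove their bound, so we use neither result. All these references are to the arXiv version of [CKKM].

### New results

**Theorem A.** For every $A$ as above, one can construct a finite directed graph $\Delta$, with specified initial and terminal vertices, such that $E$ is finitely generated if and only if no walk from an initial vertex to a terminal vertex repeats a vertex. The construction and the test take time polynomial in the total length of the relations.

**Theorem B.** There is an absolute constant $C$ such that, whenever $E$ is finitely generated,
$$\operatorname{gen}(A)\le C\min\{V^2,\ r^4\}.$$

**Theorem C.** For every $s\ge2$ there are two monomial algebras on quivers with one vertex such that:

1. the first has $V,\mathcal E=O(s)$ and $4s^2\le\operatorname{gen}(A)<\infty$;
2. the second has $r=O(s)$ and $4s^3\le\operatorname{gen}(A)<\infty$.

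So edges can be replaced by vertices in the quadratic bound, the bound holds for all quivers, and its order is then best possible. For $\Bbbk\langle x_1,\dots,x_s\rangle/(x_ix_j:\text{all }i,j)$ one has $\mathcal E=V^2$, so the two parameters can be far apart.

The bound $Cr^4$ does not depend on the quiver or on the lengths of the relations. It cannot be deduced from a bound in $V$ or $\mathcal E$: the two relations $yx^d,x^dz$ already give $V>d$. The best exponent of $r$ lies between $3$ and $4$, and I do not determine it.

All implied constants below are absolute.

## 2. Chains

Paths are read from left to right. In a path $w$ of length $N\ge1$, number the vertex positions $0,\dots,N$, and write $w[x,y]$ for the factor between positions $x$ and $y$. Put
$$f(x)=\min\{y:w[x,y]\in I\},\qquad g(y)=\max\{x:w[x,y]\in I\},$$
with $\min\emptyset=f(\infty)=\infty$ and $\max\emptyset=g(-\infty)=-\infty$. Both functions are nondecreasing, and
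$$f(x)\le y\iff x\le g(y).\tag{1}$$
Define the *forward cuts* and *backward cuts* by
$$c_0=0,\quad c_1=1,\quad c_{m+2}=f(c_m);\qquad d_0=N,\quad d_1=N-1,\quad d_{j+2}=g(d_j).$$

Call $w$ a *chain of degree* $n\ge1$ if $c_{n-1}<c_n=N<c_{n+1}$. Then $c_0<\dots<c_n$, because the sequence is nondecreasing and $c_m=c_{m+1}$ would imply $c_{m+2}=c_{m+3}$. These are Anick's $(n-1)$-chains [A]. Our only homological input is the following theorem.

**Product formula** ([GZ]; [T, §4] for arbitrary monomial quiver algebras). For $n\ge1$, the space $E^n$ has a basis indexed by the chains of degree $n$. Up to passing to the opposite algebra, the product of the basis elements of chains $u,v$ of degrees $i,j$ is $\pm$ the basis element of $uv$ if $uv$ is a chain of degree $i+j$. Otherwise it is zero.

A *tail* is a piece $w[c_m,c_{m+1}]$, $0\le m<n$, of a chain of degree $n\ge2$. The vertices of $\Gamma$ are the tails. There is an edge $U\to U'$ when $U'\notin I$, $UU'\in I$, and no proper prefix of $UU'$ lies in $I$. Chains of degree $n\ge2$ correspond to walks with $n$ vertices that start at an arrow.

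The convention in [CKKM] is the mirror image of ours. This is harmless, since $\operatorname{gen}(A)=\operatorname{gen}(A^{\rm op})$.

**Lemma 1.** Let $0\le m<n$. A path is a chain of degree $n$ if and only if
$$c_m\le d_{n-m}<c_{m+1}\le d_{n-m-1}<c_{m+2}.$$
The reversal of a chain is a chain of the same degree for $A^{\rm op}$.

*Proof.* By (1), $c_{i+2}\le d_j$ is equivalent to $c_i\le d_{j+2}$. So the four inequalities say that $c_i\le d_j$ whenever $i+j=n$, and that $c_i>d_j$ whenever $i+j=n+1$. This condition is independent of $m$ and invariant under reversal. For $m=n-1$ it is the definition of a chain. ∎

The symmetry in Lemma 1 is due to Bardzell [B]. For a chain of degree $n$, put $b_m=d_{n-m}$, so that
$$c_m\le b_m<c_{m+1}.$$
Call an index $0<m<n$ *tight* if $c_m=b_m$. Call the chain *prime* if it has no tight index.

The only prefix of $w$ that is a chain of degree $m$ is $w[0,c_m]$. The only suffix that is a chain of degree $n-m$ is $w[b_m,N]$. By the product formula, **the prime chains index a basis of $E^+/(E^+)^2$.**

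**Lemma 2.** If a chain has $L$ consecutive indices with $c_i<b_i$, then there is a prime chain of degree greater than $L$.

*Proof.* Induct on the degree. If the chain is not prime, then by symmetry we may assume that a tight index $m$ follows the given indices. The chain $w[0,c_m]$ has the same forward cuts up to index $m$. Its backward cuts satisfy $b'_m=b_m$ and $b'_{m-1}=c_m-1\ge b_{m-1}$. Hence $b'_i\ge b_i$ for all $i\le m$, and the $L$ strict inequalities persist. ∎

For a chain of degree $n$, put $t_0=0$ and
$$t_m=\max\{f^k(c_j+1):j\ge1,\ k\ge0,\ j+2k=m\}\qquad(1\le m\le n-1).$$
Then $t_1=2$ and
$$t_{m+2}=\max\{c_{m+2}+1,\ f(t_m)\}.\tag{2}$$
For $0\le m\le n-2$ define
$$P_m=w[t_m,c_{m+2}],\qquad U_m=w[c_{m+1},c_{m+2}],\qquad W_m=w[t_{m+1},c_{m+2}].$$
Call $m$ a *reset* if $P_m\in I$.

**Lemma 3.**

(a) For $0\le m\le n-2$, none of $1,\dots,m+1$ is tight if and only if $t_m\le b_m$ and $t_{m+1}\le b_{m+1}$.

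(b) For $1\le m\le n-1$, we have $c_m<t_m\le c_{m+1}$, and $w[c_m,t_m]$ is an arrow or a tail.

(c) If $1\le m\le n-2$ is not a reset, then $c_m,t_m,c_{m+2}$ are the last three forward cuts of a chain that is a factor of $w$. In particular, $w[c_m,t_m]$ and $P_m$ are tails.

*Proof.* By (1), $f^k(c_j+1)\le b_{j+2k}$ is equivalent to $c_j<b_j$. This proves (a).

Write $t_m=f^k(c_j+1)$. Then $c_m<t_m\le f^k(c_{j+1})=c_{m+1}$. The forward cuts of $w[c_j,N]$ with indices $2k,\dots,2k+3$ lie at the positions
$$c_m<t_m<c_{m+2}\le f(t_m).$$
So $w[c_j,t_m]$ is a chain of degree $2k+1$. If $f(t_m)>c_{m+2}$, then $w[c_j,c_{m+2}]$ is a chain of degree $2k+2$. This proves (b) and (c). ∎

## 3. The criterion

The *state* $S_m$ is the triple $(P_m,U_m,W_m)$, with $P_m$ replaced by a symbol $*$ if it lies in $I$. We regard every product $*x$ as lying in $I$. Recording the $t_m$ alongside the $c_m$ refines the idea, used in [CKKM, §4], of following two walks at once.

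*Proof of Theorem A.* The initial vertices of $\Delta$ are the triples
$$(*,\ \rho[1,|\rho|],\ \rho[2,|\rho|]),\qquad\rho\text{ a relation}.$$
Given a vertex $(P,U,W)$ and an edge $U\to U'$ of $\Gamma$, write $U'=xW'$, where $x$ is the shortest nonempty prefix of $U'$ with $Px\in I$. Add the edge
$$(P,U,W)\longrightarrow(WU',\,U',\,W'),$$
replacing $WU'$ by $*$ if it lies in $I$. The graph $\Delta$ consists of everything reached in this way. A vertex is terminal if $P=*$ and $W$ has positive length.

By (2), these edges are exactly the transitions $S_m\to S_{m+1}$. Hence the chains of degree $n\ge2$ beginning with $\rho$ correspond to the walks of length $n-2$ from the initial vertex of $\rho$.

By Lemma 3(a), such a chain is prime if and only if $t_{n-2}\le g(N)$ and $t_{n-1}\le N-1$. This says that $S_{n-2}$ is terminal. So there are finitely many prime chains if and only if there are finitely many walks from initial to terminal vertices. In a finite graph, this holds if and only if no such walk repeats a vertex.

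Let $\ell$ be the total length of the relations. Every tail is the first arrow or a proper suffix of a relation, so $V\le\ell$. By Lemma 3, $\Delta$ has at most $(V+1)V\ell$ vertices. Constructing it and searching for the relevant cycles therefore take polynomial time. ∎

### A counterexample to [CKKM, Theorem 3.6]

An edge $U\to U'$ is called *admissible* in [CKKM] if $UU'$ is a relation. Their theorem implies that $E$ is finitely generated if every infinite walk starting at a generator contains, after its first edge, two admissible edges in positions of opposite parity.

Take six generators, written $1,\dots,6$, and the relations
$$1234,\qquad2345,\qquad456,\qquad612.$$
(For the convention of [CKKM], reverse all words.) The edges of $\Gamma$ are
$$1\to234\to5,\qquad2\to345\to6\to12,\qquad4\to56,\qquad12\to34\to56\to12.$$
Every infinite walk eventually runs around the $3$-cycle. It therefore uses the admissible edge $12\to34$ in positions of both parities.

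However, $\Delta$ contains the cycle
$$(*,56,6)\to(*,12,2)\to(234,34,4)\to(*,56,6),$$
whose first vertex is both initial and terminal. So $456(123456)^k$ is a prime chain of degree $3k+2$ for every $k$, and $E$ is not finitely generated.

The error is in [CKKM, Proposition 2.12]. Applied to the walk $12\to34\to56\to12$, it asserts that $12345612$ is a chain. Its pieces would be $1,234,5,612$, but the last of these lies in $I$.

## 4. Two lemmas on words

We use two classical theorems; see [L, Chapters 1 and 8] and [CP].

**Fine–Wilf theorem.** A word with periods $p,q$ and length at least $p+q$ has period $\gcd(p,q)$.

**Critical factorization theorem.** Let $X=X_1\cdots X_{|X|}$ have least period $p$. There is a position $0\le\pi<p$ with the following property. If $q\ge1$, and $X_l=X_{l+q}$ for all $\pi-q<l\le\pi$ for which both letters exist, then $q\ge p$.

The first theorem has the following standard consequence. If a bi-infinite word $z$ has least period $p$, then any factor of length at least $2p$ has least period $p$. Such a factor determines $z$ up to shift, and determines its own position in $z$ modulo $p$.

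Consider an occurrence, in some path, of a nonempty word $X$ with least period $p$. Call it *left-shallow* if $|X|<5p$, or if the period $p$ extends fewer than $4p$ letters to its left. Define *right-shallow* symmetrically. An occurrence that is neither is *deep*.

**Lemma 4.** Fix $X$ and a side, left or right. There is a position $\pi$ of $X$ with the following property for every nonempty word $Y$. Consider all occurrences of $X$ that are shallow on that side, and all occurrences of $Y$ that contain the point $\pi$ and do not extend beyond both ends of $X$. Then $Y$ has at most six possible positions relative to $X$.

*Proof.* By symmetry take the left side, and take $\pi$ from the critical factorization theorem. Use coordinates in which $X$ occupies $[0,|X|]$.

Suppose that $[i,j]$ and $[i+q,j+q]$ are possible positions of $Y$, with $q>0$. Then $i+q\le\pi\le j$. For $\pi-q<l\le\pi$ we get $X_l=Y_{l-i}=X_{l+q}$ whenever these letters of $X$ exist. So possible positions differ by at least $p$.

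If $i\ge0$, then $0\le i\le\pi<p$, which allows at most one position.

If $i<0$, then $j\le|X|$ and $X[0,j]$ is a suffix of $Y$. Let $j_0$ be the length of the longest prefix of $X$ that is a suffix of $Y$. Suppose $j\ge p$. The last $j_0$ letters of $Y$ have period $p$ and overlap $X$ in at least $p$ letters. So the period extends $j_0-j$ letters to the left of $X$, and either alternative in the definition of left-shallow gives $j_0-j<4p$. Hence $j\in[0,p)\cup(j_0-4p,j_0]$, which allows at most five positions. ∎

A *track* is a bi-infinite periodic path, considered up to shift, which contains a relation and in which every relation has length greater than $4p$. Here $p$ is its least period.

**Lemma 5.** Let $J_1,\dots,J_8$ be deep intervals of a path, with increasing left endpoints and increasing right endpoints. Suppose that none has a relation as a proper factor. Suppose also that any two consecutive intervals overlap and that their union contains a relation. Then $J_2\cup\dots\cup J_7$ is a factor of a track.

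*Proof.* Choose $J_i$ whose least period $p$ is largest. Let $M$ be the maximal interval of period $p$ containing $J_i$, and let $z$ be its bi-infinite periodic extension. Every factor of $z$ of length at most $4p$ is a proper factor of $J_i$, and so is not a relation.

Call $J_l$ *good* if it lies in $M$ and has least period $p$. Since $J_l$ is deep, $M$ then extends at least $4p$ letters beyond both its ends.

If $J_l$ meets $M$ in at least $2p$ letters, then the overlap has least period $p$. By the choice of $p$, so does $J_l$. By maximality of $M$, the interval $J_l$ is then good.

Suppose that $J_l$ is good and that $J_{l+1},J_{l+2}$ are not. Their union starts in $J_l$ and meets $M$ in fewer than $4p$ letters. It therefore lies in $M$ and has length less than $4p$. This is impossible, since it contains a relation.

Thus one of $J_7,J_8$ is good, and by symmetry so is one of $J_1,J_2$. Hence $M$ contains $J_2\cup\dots\cup J_7$, and $z$ is a track. ∎

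## 5. Proof of Theorem B

Assume that $E$ is finitely generated. Fix a prime chain $w$ of maximal degree $n$, and let $N$ be its length. By Lemma 3,
$$c_m<t_m\le b_m<c_{m+1}\qquad(1\le m\le n-1).\tag{3}$$

Call an index $2\le m\le n-3$ *internal* if $w[c_{m-2},b_{m+3}]$ is a factor of a track. We bound the internal and non-internal indices separately. In both cases, too many indices would let us splice $w$ with itself to obtain a prime chain of larger degree.

### 5.1 Splicing

Write $u\sim_m u'$ if the paths $u,u'$ both end at the vertex in position $c_{m+2}$, and $uv\in I\iff u'v\in I$ for every prefix $v$ of $w[c_{m+2},N]$.

**Lemma 6.** No indices $1\le m<m'\le n-3$ satisfy all three of the following conditions.

(a) $U_{m'}\sim_mU_m$.

(b) $P_{m'}\sim_mP_m$, or $P_{m'}$ ends with $w[b_m,c_{m+2}]$.

(c) $W_{m'}\sim_mW_m$, or $W_{m'}$ ends with $w[b_{m+1},c_{m+2}]$.

In particular, the states $S_1,\dots,S_{n-3}$ are distinct.

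*Proof.* Suppose such indices exist. Put
$$w^*=w[0,c_{m'+2}]\,w[c_{m+2},N],\qquad h=m'-m,\qquad\sigma=c_{m'+2}-c_{m+2},$$
and mark the data of $w^*$ with stars. We have $c^*_i=c_i$ for $i\le m'+2$. By (a), $c^*_{m'+3}=c_{m+3}+\sigma$. Hence $c^*_{i+h}=c_i+\sigma$ for all $i\ge m+2$, and $w^*$ is a chain of degree $n+h$.

Computing in the common suffix gives $b^*_{i+h}=b_i+\sigma$ for $i\ge m+2$. So no index $\ge m'+2$ is tight in $w^*$.

Computing in the common prefix gives $t^*_i=t_i$ for $i\le m'+1$. By (3), (b) and (c),
$$P_{m'}\,w[c_{m+2},b_{m+2}]\in I,\qquad W_{m'}\,w[c_{m+2},b_{m+3}]\in I.$$
By (1), this means $t^*_{m'}\le b^*_{m'}$ and $t^*_{m'+1}\le b^*_{m'+1}$. By Lemma 3(a), no index $\le m'+1$ is tight. So $w^*$ is prime, contradicting the maximality of $n$. ∎

### 5.2 There are $O(r^4)$ non-internal indices

For $2\le m\le n-3$, let $J_m$ be the occurrence of a relation that ends at $c_{m+2}$. It starts in $[c_m,b_m]$. We first count the shallow $J_m$.

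Fix a relation $X$ and a side, and consider those $J_m$ that are occurrences of $X$ shallow on that side. Take $\pi$ from Lemma 4, and use coordinates in which $J_m=[0,|X|]$.

Let $\Sigma\subset[0,\pi]$ be the set of positions at which a relation starts, for at least one of these occurrences. Such a relation ends at or after $|X|$, so it contains $\pi$. Lemma 4 gives $|\Sigma|\le6r$.

For each of the three positions $x=\max(t_m,0),\ c_{m+1},\ t_{m+1}$, make a record as follows.

* If $x\le\pi$, record this fact and the number $|\Sigma\cap[0,x)|$. There are at most $6r+1$ possibilities.
* If $x>\pi$, record $x$. By (2), either $x$ or $x-1$ is the end of a relation. That relation ends in $[\pi,|X|]$, so it starts at or before $0$. By Lemma 4 there are at most $12r$ possibilities.

Suppose that $m<m'$ have the same three records, and let $x,x'$ be corresponding positions. Then, at the occurrence $J_m$, no relation starts in $[\min(x,x'),\max(x,x'))$. Hence $X[x,|X|]\sim_mX[x',|X|]$. Replacing a negative $t_m$ by $0$ changes nothing here, since both resulting words lie in $I$. This contradicts Lemma 6.

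So at most $2r(18r+1)^3$ of the $J_m$ are shallow.

If $J_{m-4},\dots,J_{m+3}$ are all defined and deep, then Lemma 5 applies to them. Since $J_{m-3}\cup\dots\cup J_{m+2}$ contains $[c_{m-2},b_{m+3}]$, the index $m$ is internal. Thus there are $O(r^4)$ non-internal indices.

### 5.3 There are $O(V^2)$ non-internal indices

At a reset, $S_m$ is determined by the tail $U_m$ and the length of $w[c_{m+1},t_{m+1}]$. By Lemmas 3(b) and 6, there are $O(V^2)$ resets.

Now put $J_m=[t_m,c_{m+2}]$. Consider the indices $2\le m\le n-4$ such that $J_m$ is shallow and none of $m-1,m,m+1$ is a reset. Record the tail $P_m$ and a side on which $J_m$ is shallow, and take $\pi$ from Lemma 4. The three tails
$$w[t_{m-1},c_{m+1}],\qquad w[c_{m+1},t_{m+1}],\qquad w[t_{m+1},c_{m+3}]$$
cover $J_m$, and none extends beyond both its ends. Choose one that contains $\pi$. Record which of the three it is, its word, and its position relative to $J_m$. By Lemma 4 there are at most $2V\cdot3V\cdot6$ records in all.

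The record determines a state:

* For the first tail, it determines $t_{m+1}=f(t_{m-1})$, and hence $S_m$.
* For the second tail, it determines $S_m$ directly.
* For the third tail, it determines $t_{m+2}=f(t_m)$, and hence $S_{m+1}$.

By Lemma 6, the record determines $m$. So only $O(V^2)$ indices are resets or have $J_m$ shallow.

If none of $m-4,\dots,m+3$ is such an index, and these indices lie in $[2,n-4]$, then Lemma 5 applies to their intervals. Indeed, no $J_i$ among them contains a relation, whereas $J_i\cup J_{i+1}\supset[c_{i+1},c_{i+3}]$ does. As before, $m$ is internal. Thus there are $O(V^2)$ non-internal indices.

### 5.4 Entering and leaving a track

Fix a track $z$ with least period $p$. Let $F,G:\mathbb Z\to\mathbb Z$ be its functions $f,g$. They commute with translation by $p$.

An *entry* is a triple of positions $x_0<x_1<x_2=F(x_0)$ such that some chain ends with $z[x_0,x_2]$ and has its last three forward cuts at these positions.

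An *exit* is the mirror notion. It is a triple $G(y_2)=y_0<y_1<y_2$ such that some chain begins with $z[y_0,y_2]$ and has its cuts $b_0,b_1,b_2$ at these positions.

An entry or exit is *wide* if both of its gaps are at least $2p$.

**Lemma 7.** No track has both a wide entry and a wide exit.

*Proof.* Suppose that chains $u$ and $v$ give a wide entry $(x_0,x_1,x_2)$ and a wide exit $(y_0,y_1,y_2)$. Put $x_{i+2}=F(x_i)$. Since $F$ is nondecreasing and $F(x+2p)=F(x)+2p$, we have $x_{i+1}-x_i\ge2p$ for all $i$.

Fix $i\ge2$. Translate the exit by the least multiple of $p$ for which
$$y_0\ge x_i+p,\qquad y_1\ge x_{i+1}+p.$$
By minimality, one of the following cases holds.

* $y_0<x_i+2p$. Then $y_0<x_{i+1}$. By (1), $y_2<F(x_i+2p)=x_{i+2}+2p$, and so $y_1<x_{i+2}$.
* $y_1<x_{i+1}+2p$. Then $y_1<x_{i+2}$, and $y_0\le y_1-2p<x_{i+1}$.

In both cases
$$x_i<y_0<x_{i+1}<y_1<x_{i+2}\le y_2.$$

The path $u\,z[x_2,y_0]\,v$ agrees with $z$ on $[x_0,y_2]$. Its forward cuts include $x_0,\dots,x_{i+2}$, and its backward cuts include $y_2,y_1,y_0$. By Lemma 1 it is a chain.

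For $0\le2k\le i$ we have $F^k(x_{i-2k}+p)\le y_0$. By (1), the backward cut with the same index as $x_{i-2k}$ is at least $x_{i-2k}+p$. The same argument with $y_1$ handles the other parity. So none of the indices of $x_0,\dots,x_{i+1}$ is tight.

Since $i$ is arbitrary, Lemma 2 gives prime chains of unbounded degree. This contradicts finite generation. ∎

Let $m$ be internal, with track $z$, and regard $c_{m-2},\dots,b_{m+3}$ as positions of $z$. Then $(c_m,c_{m+1},c_{m+2})$ is an entry and $(b_m,b_{m+1},b_{m+2})$ is an exit. By Lemma 3(c), $(c_i,t_i,c_{i+2})$ is an entry for each $i\in\{m-1,m,m+1\}$ that is not a reset.

### 5.5 There are $O(r^4)$ internal indices

Let $r_z$ be the number of relations occurring in the track $z$. Each has length greater than $4p$, so it determines $z$ and occurs once per period. In particular, $\sum_zr_z\le r$.

Suppose that $z$ has no wide entry, and let $m$ be internal with track $z$. Then $c_{m+1}$ lies within $2p$ of $c_m$ or of $F(c_m)$.

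Likewise, for $i=m,m+1$, the position $t_i$ lies within $2p$ of $c_i$ or of $F(c_i)$. For a non-reset this holds because the entry is not wide. For a reset, $F(t_i)=F(c_i)$ gives $t_i<c_i+p$.

Each of $c_m,c_{m+1},t_m,t_{m+1}$ is the end of a relation in $z$, or is one more than such an end. There are at most $2r_z$ such positions per period. So this quadruple has $O(r_z^4)$ possible values up to translation by $p\mathbb Z$. It determines $S_m$, so by Lemma 6 there are $O(r_z^4)$ internal indices with track $z$.

If $z$ has a wide entry, then by Lemma 7 it has no wide exit. In that case apply the same argument to the reversal of $w$, which is a prime chain of maximal degree for $A^{\rm op}$. Reversal exchanges entries with exits, and it sends the internal index $m$ to the internal index $n-1-m$.

Summing over tracks gives $O(\sum_zr_z^4)=O(r^4)$ internal indices.

### 5.6 There are $O(V^2)$ internal indices

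Here a *pair* means a track together with two of its positions, up to simultaneous translation by $p\mathbb Z$.

The last two points of an entry form one of at most $2V$ pairs. Indeed, $x_2-x_0>4p$, so one of the tails $z[x_0,x_1]$, $z[x_1,x_2]$ has length at least $2p$. That tail determines the track and its own position modulo $p$. Since $x_2=F(x_0)$, it determines the pair $(x_1,x_2)$ in either case.

There are $O(V^2)$ resets, so it suffices to count the internal $m$ for which neither $m-1$ nor $m$ is a reset. For these, each of the pairs
$$\alpha=(t_m,c_{m+2}),\qquad\beta=(c_{m+1},t_{m+1}),\qquad\gamma=(c_{m+1},c_{m+2})$$
has at most $2V$ values. For $\beta$, use the pair $(t_{m-1},c_{m+1})$ and the equality $t_{m+1}=F(t_{m-1})$.

First consider the indices with $c_{m+1}-t_m<2p$ or $c_{m+2}-t_{m+1}<2p$. Given $\alpha$ and $\beta$, there are at most four possible relative translations, and each determines $S_m$. So there are $O(V^2)$ such indices.

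For all remaining indices,
$$t_m\le c_{m+1}-2p,\qquad t_{m+1}\le c_{m+2}-2p.\tag{4}$$
The entry $(c_m,c_{m+1},c_{m+2})$ is then wide. By Lemma 7, the exit $(b_m,b_{m+1},b_{m+2})$ is not wide. This leaves two types of index.

*Type 1: $b_{m+1}-b_m<2p$.* Then $b_m>c_{m+1}-2p$. Suppose that $m<m'$ are of this type and have the same $\beta$ and $\gamma$. Then $U_{m'}=U_m$ and $W_{m'}=W_m$. By (4) for $m'$, the word $P_{m'}$ ends with $w[b_m,c_{m+2}]$. This contradicts Lemma 6.

*Type 2: $b_{m+2}-b_{m+1}<2p$.* Then $b_{m+1}>c_{m+2}-2p$. Suppose that $m<m'$ are of this type and have the same $\alpha$ and $\gamma$. Then $P_{m'}=P_m$ and $U_{m'}=U_m$. By (4) for $m'$, the word $W_{m'}$ ends with $w[b_{m+1},c_{m+2}]$. This also contradicts Lemma 6.

So each type has at most $4V^2$ indices.

Sections 5.2 and 5.5 give $n=O(r^4)$. Sections 5.3 and 5.6 give $n=O(V^2)$. This proves Theorem B. ∎

## 6. Proof of Theorem C

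We construct algebras whose prime chains simulate a system of counters. The system can run for a long time, but not forever.

### 6.1 Algebras from monotone maps

Let $H$ be a finite directed graph in which every vertex has an outgoing edge. Give each vertex $v$ an ordered set $\Omega_v=\{0,\dots,L_v\}$. Give each edge $a:v\to v'$ a nondecreasing map $\phi_a:\Omega_v\to\Omega_{v'}$ with
$$\phi_a(0)=0,\qquad\phi_a(L_v)=L_{v'},\qquad\phi_a(L_v-1)\ge1.$$

Form $Q$ by subdividing each edge $a:v\to v'$ into a path $B_a$ of length $L_v$, called a *block*. Take as relations the paths
$$B_a[i,L_v]\,B_{a'}[0,\phi_a(i)],$$
where $a'$ starts at $v'$, $0\le i<L_v$, and $\phi_a(i)<\phi_a(i+1)$. They have length at least two.

Every path is a factor of an infinite path $B_{a_0}B_{a_1}\cdots$. Let $o_k$ be the position at which its $k$-th block starts, and define the nondecreasing function
$$\Phi(o_k+i)=o_{k+1}+\phi_{a_k}(i).$$
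The occurrences of relations are exactly the intervals $[x,\Phi(x)]$ with $\Phi(x)<\Phi(x+1)$. So no relation is a factor of another, and $f=\Phi$ on this infinite path.

We may identify all vertices of $Q$, keeping the same relations. A chain of degree at least two is covered by successively overlapping relations, so it is still a path of the original $Q$. Thus $r$, $\Gamma$ and $\operatorname{gen}(A)$ do not change. It therefore suffices to work with $Q$.

### 6.2 The counters

Fix $s\ge2$ and $\epsilon\in\{0,1\}$. Put
$$\delta=(-1,\epsilon,1),\qquad\lambda=(1+\epsilon s,\ s,\ 1),\qquad\theta=(0,\ 2\epsilon s,\ s).$$
Start with the hexagon
$$u_3\to v_3\to u_2\to v_2\to u_1\to v_1\to u_3,$$
and label edges by vectors in $\mathbb Z^3$ as follows.

* The first five edges have label $0$.
* The *return edge* $v_1\to u_3$ has label $-2s\delta+(0,0,1)$.
* If $\epsilon=1$, add a second return edge with label $-2s\delta+(0,1,1-s)$.
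* At each $u_i$, add a loop with label $\delta$.

The scalar product of $\lambda$ with a label is $1$ on return edges and $0$ on all other edges.

At each vertex of the hexagon, let $\Omega_v$ be the ordered disjoint union
$$\{\bot\}<Z_1<Z_2<Z_3<\{\top\}.$$
The *zones* $Z_1,Z_2,Z_3$ are copies of the integer intervals $[0,2s]$, $[0,3\epsilon s]$, $[0,3s]$. The exception is that at $v_i$ the zone $Z_i$ is just $\{\theta_i\}$.

The map of an edge with label $\eta$ preserves $\bot$ and $\top$. It sends $x\in Z_i$ to:

* the element $x+\eta_i$ of the target zone $Z_i$, if that element exists;
* the first element after the target zone, if $x+\eta_i$ is too large;
* the least element of the target zone, if $x+\eta_i$ is too small and $i=2,3$;
* $\bot$, if $x+\eta_i$ is too small and $i=1$.

Finally, add two vertices $\mathsf{in}$ and $\mathsf{out}$, with $L_{\mathsf{in}}=3$ and $L_{\mathsf{out}}=2$, and three edges:

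* $\mathsf{in}\to u_3$, sending $0,1,2,3$ to $\bot,\min Z_2,\min Z_3,\top$;
* $v_1\to\mathsf{out}$, sending $\{\bot\}\cup Z_1$ to $0$, $Z_2\cup Z_3$ to $1$, and $\top$ to $2$;
* a loop at $\mathsf{out}$ with the identity map.

All these maps satisfy the conditions of §6.1. The graph $H$ has bounded size and $L_v=O(s)$, so $r=O(s)$.

### 6.3 A long prime chain

Place one counter in each zone at $u_3$, with values $(2s,\epsilon i,j)$, where $0\le i,j<s$. After a total of $\tau$ loops, the values are
$$(2s-\tau,\ \epsilon(i+\tau),\ j+\tau).$$
Pass through $v_3$ when $\tau=s-j$, pass through $v_2$ when $\tau=2s-i$, and reach $v_1$ when $\tau=2s$. All values stay in their zones throughout this round.

The first return edge leads to $(2s,\epsilon i,j+1)$. If $\epsilon=1$ and $j=s-1$, the second leads to $(2s,i+1,0)$. Starting from $i=j=0$, we can therefore perform $s^{1+\epsilon}$ rounds.

Precede these rounds by the edge from $\mathsf{in}$, and follow them by the edge to $\mathsf{out}$. This gives a walk with $K\ge2s^{2+\epsilon}$ edges. Let $w$ be its path of blocks. For $1\le k<K$, let $\xi_1(k)<\xi_2(k)<\xi_3(k)$ be the positions of the counters in block $k$.

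The forward cuts of $w$ are $c_{2k}=o_k$, $c_1=1$, and $c_{2k+1}=\xi_2(k)$ for $1\le k<K$. Also $c_{2K+1}=\infty$. So $w$ is a chain of degree $2K$.

We have $f(\xi_1(K-1))=o_K=b_{2K}$ and $\xi_3(K-1)\le o_K-1=b_{2K-1}$. Repeated use of (1) gives
$$b_{2k}\ge\xi_1(k)>c_{2k},\qquad b_{2k+1}\ge\xi_3(k)>c_{2k+1}\qquad(1\le k<K),$$
and $b_1\ge2>c_1$. So $w$ is prime, and $\operatorname{gen}(A)\ge4s^{2+\epsilon}$.

### 6.4 Finite generation

Suppose that there are prime chains of arbitrarily large degree $n$. Place such a chain in an infinite path of blocks, with its first arrow in block $0$. Call the positions
$$c_1<t_1<c_2<t_2<\dots<c_{n-1}<t_{n-1}$$
*marks*, and list them as $y_1<y_2<\cdots$. By (2), $y_{j+4}\ge\Phi(y_j)$. Equality holds for the marks $c_m$.

On blocks of the loop at $\mathsf{out}$ we have $\Phi(x)=x+2$, whereas $c_{m+2}\ge c_m+4$ for $1\le m\le n-2$. The block from $\mathsf{in}$ can only be block $0$. So all but boundedly many marks lie in blocks that start on the hexagon.

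Divide each such block into the three *regions* $\{\bot\}\cup Z_1$, $Z_2$ and $Z_3$. Its point $\top$ is the first position of the next block. Number the regions consecutively along the path, and let $\zeta(y)$ be the number of the region containing $y$.

The definition of the maps gives $\zeta(y_{j+4})\ge\zeta(y_j)+3$. On the other hand, $c_{2k+1}\le o_{k+1}$ gives $\zeta(y_j)\le3j/4+O(1)$. Hence $\zeta(y_{j+4})=\zeta(y_j)+3$ for all but boundedly many $j$.

As $n$ grows, we obtain arbitrarily long sequences of consecutive blocks in which every block has exactly four marks, and each of the four stays in the same type of region. Two of these blocks start at the same vertex of $H$ and have their marks at the same offsets. Between them we get a closed walk in $H$ that returns each mark to its initial offset. There are two cases.

*The walk goes around the hexagon.* At $v_1$, $v_2$ and $v_3$ respectively, the three regions hold at most two, one and one marks. So they always hold exactly these numbers. The second, third and fourth marks therefore always lie in $Z_1$, $Z_2$ and $Z_3$.

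Let $x\in\mathbb Z^3$ be their vector of values. None of them leaves its zone, so an edge with label $\eta$ changes $x$ to a vector $x'\ge x+\eta$, coordinatewise. The entries of $\lambda$ are positive. Thus $\lambda\cdot x$ never decreases, and it increases on a return edge. This is impossible on a closed walk.

*The walk repeats one loop.* Two of the four marks are forward cuts. Their offsets are periodic points of the nondecreasing map of the loop, and hence are fixed points. They are distinct and differ from $\top$.

If $\epsilon=1$, the only such fixed point is $\bot$, a contradiction. If $\epsilon=0$, the two offsets must be $\bot$ and the single point of $Z_2$. The mark following the latter then always lies in $Z_3$, where it strictly increases at each step. This is again a contradiction.

So $E$ is finitely generated. Taking $\epsilon=1$ proves part 2 of Theorem C.

### 6.5 The size of $\Gamma$ when $\epsilon=0$

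Call the following points *special*: $\bot$, $\top$, the single point of $Z_2$, the points $0,1,3$ of $\Omega_{\mathsf{in}}$, and all points of $\Omega_{\mathsf{out}}$. Every $\phi_a$ sends special points to special points.

Two adjacent non-special points lie in the same zone. Their images are equal, are adjacent, or include a special point. Hence every $\phi_a$ preserves the following property of a pair of points: they differ by at most one, or one of them is special. Only $O(s)$ pairs have this property.

For a chain whose first arrow is in block $0$, the cuts $c_{2k},c_{2k+1}$ lie in $[o_k,o_{k+1}]$ when computed in the surrounding infinite path. Their offsets have the property for $k=0$, and therefore for all $k$.

An edge of $\Gamma$ consists of two consecutive pieces of a chain. It is determined by such a pair of offsets, two consecutive edges of $H$, and a parity. Thus $\mathcal E=O(s)$, and $V\le2\mathcal E=O(s)$. Together with §§6.3–6.4, this proves part 1 of Theorem C. ∎
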